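\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\lf}{\mf l}
\newcommand{\s}{\mf s}
\newcommand{\cc}{\mf c}
\newcommand{\m}{\mf m}
\newcommand{\z}{\mf z}
\newcommand{\su}{\mf{su}}
\newcommand{\so}{\mf{so}}
\newcommand{\slr}{\mf{sl}(2,\mathbb R)}
\newcommand{\gres}{\g_{\rm res}}
\newcommand{\gym}{\g_{\rm YM}}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{\textbf{$R$-flux, Generalized Parallelizations and\\ Geometric T-duality Orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
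\maketitle

\begin{abstract}
We determine which constant fluxes $H$, $f$, $Q$ and $R$ arise locally from a generalized parallelizable background, in every dimension and for both $O(d,d)$ and the heterotic group $O(d,d+n)$. The answer depends only on the simple ideals of the gauge algebra. The $R$-flux can be rotated away if and only if the compact algebras given by the black nodes of their Satake diagrams cancel in pairs of opposite level. A dilaton requires exactly one further scalar condition. It follows that the constraint $F_{ABC}F^{ABC}=0$ guarantees a geometric origin precisely for $d\le4$, and that for $d\geq 5$ no system of polynomial equations characterizes the geometric fluxes. We then turn to compact backgrounds with a dilaton, and show that the homotopy types of their universal covers are exactly the quotients of a simply connected compact group of dimension at most $d$ by a torus.
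\end{abstract}

\tableofcontents

\section{Introduction}

Gauged supergravities are much easier to write down than to obtain from ten dimensions. In the sector that descends from the metric, the $B$-field and the dilaton, a gauging is specified by a constant three-form $F_{ABC}$ of $O(d,d)$ obeying the Jacobi identity. Its components $H$ and $f$ arise from reductions on twisted tori~\cite{KM}, while $Q$ and $R$ are needed for covariance under T-duality~\cite{STW}. Since $O(d,d)$ mixes the four types, having a geometric origin is a property of a whole duality orbit.

Gra\~na, Minasian, Petrini and Waldram~\cite{GMPW} identified these charges with the structure functions of the Courant bracket. For generalized parallelizable backgrounds, where the charges are constant, they showed that the internal space is locally a coset and that $R$ vanishes after a suitable $O(d,d)$ rotation. These are the backgrounds on which generalized Scherk--Schwarz reductions are built~\cite{ABMN,LSW}. The converse is now also known. A basis with $R=0$ singles out a Lagrangian subalgebra of the gauge algebra, from which a background can be constructed~\cite{LBM,SV,HS}, and there is an invariant dilaton density when this subalgebra is unimodular~\cite{SV}. Similar constructions exist for the heterotic theory~\cite{HSS} and for maximal supergravity~\cite{Inverso,HS,IR}.

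These results characterize the geometric gaugings up to a duality rotation, but they do not say whether the rotation exists. As emphasized in~\cite{IR}, for a given gauging one must still search over all possible cosets. The standard test that avoids this search is the necessary condition
\begin{equation}\label{extra}
  F_{ABC}F^{ABC}=0 .
\end{equation}
It was found to be sufficient for $d\le3$ by classifying all the orbits~\cite{DFMR} (see~\cite{GP} for their string realizations). On the mathematical side, Lagrangian subalgebras of complex reductive algebras are classified in terms of parabolic subalgebras~\cite{Delorme}, and pairs consisting of a metric Lie algebra and a Lagrangian subalgebra can be described through quadratic extensions~\cite{KO2}. To our knowledge, no necessary and sufficient invariant condition has been given for general~$d$.

In this paper we give such a condition. To each gauge algebra $\g$ of signature $(d,d+n)$ we attach a compact \emph{residual algebra} $\gres$, which can be read off from the real forms and levels of the simple ideals of $\g$. We prove that the gauging, with constant dilaton flux $F_A$, comes locally from a generalized parallelizable background with ten-dimensional Yang--Mills algebra $\gym$ if and only if
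\begin{equation}\label{main}
  \gres\simeq\gym
  \qquad\text{and}\qquad
  F_{ABC}F^{ABC}-6F_AF^A=\big(F_{ABC}F^{ABC}\big)_{\gym} .
\end{equation}
For $O(d,d)$ one has $\gym=0$, and the first condition alone decides whether $R$ can be rotated away. The necessity of the scalar condition is familiar from double field theory~\cite{DFMR,GMNP}. What is new is the first condition, and the fact that the two together are sufficient. The proof is constructive.

The first condition is an obstruction over the real numbers. It adds nothing to~\eqref{extra} for $d\le4$, and we list the two families that satisfy~\eqref{extra} but violate it for $d=5$. For reductions to four dimensions it says that the $\su(2)$ ideals come in pairs of opposite level.

Compactness is far more restrictive than local existence. We show that it forbids non-compact simple ideals, and we find all the homotopy types that the universal cover can have. This includes compact backgrounds that are not covered by any group manifold, and so bears on the question about cosets raised in~\cite{GMPW}.

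Throughout, ``geometric'' refers to a generalized parallelization of the two-derivative NS--NS or heterotic theory. A gauging that fails~\eqref{main} may still arise in another way, for instance as a subsector of a larger truncation or from an asymmetric orbifold.

Section~\ref{sec:setup} recalls how the problem reduces to one about subalgebras. The residual algebra is introduced in Section~\ref{sec:res}, where we prove its existence and uniqueness properties. In Section~\ref{sec:criterion} we include the dilaton, derive~\eqref{main} and work out examples. Compact backgrounds are the subject of Section~\ref{sec:global}.

\section{Generalized parallelizable backgrounds}
\label{sec:setup}

We begin by fixing conventions and reviewing the known dictionary between backgrounds and subalgebras.

\subsection{Frames and gauge algebras}

By a generalized tangent bundle on a $d$-dimensional manifold $M$ we mean a Courant algebroid $E$ with surjective anchor $\pi:E\to TM$ and metric $\eta$ of signature $(d,d+n)$. The kernel of $\pi$ contains $(\ker\pi)^\perp\simeq T^*M$. The quotient $\ker\pi/(\ker\pi)^\perp$ is a bundle of $n$-dimensional Lie algebras with a negative-definite invariant metric, and we call its fibre $\gym$. For $n=0$ this is the extension of $TM$ by $T^*M$ that describes the NS--NS sector. For $n>0$ it describes the coupling to Yang--Mills fields with gauge algebra $\gym$~\cite{BH}.

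A \emph{generalized parallelization} is a frame $\cE_A$ of $E$ with
\begin{equation}
  \eta(\cE_A,\cE_B)=\eta_{AB},\qquad [\cE_A,\cE_B]=F_{AB}{}^C\cE_C ,
\end{equation}
where $\eta_{AB}$ and $F_{AB}{}^C$ are constant. The frame spans a \emph{metric Lie algebra} $\g$, that is, a real Lie algebra with a non-degenerate invariant symmetric form~\cite{GMPW}. The map $x\mapsto v_x=\pi(x)$ is a transitive action of $\g$ on $M$ by vector fields.

A \emph{dilaton} is a positive density $\mu=e^{-2\phi}\sqrt g$ such that
\begin{equation}\label{dil}
  \mathcal L_{v_x}\mu=\eta(\xi,x)\,\mu\qquad\text{for all }x\in\g ,
\end{equation}
for some constant $\xi=F^A\cE_A$. Taking commutators shows that $\xi$ is orthogonal to $[\g,\g]$, or equivalently that $\xi$ is central. The case usually considered is $\xi=0$.

Isomorphisms of metric Lie algebras are always understood to be isometric. We write $\bar\g$ for $\g$ with the sign of $\eta$ reversed, and $\sigma(\g)$ for the number of positive minus the number of negative directions. A Lie algebra is \emph{compact} if it is a sum of an abelian and a compact semisimple algebra; its metric need not be definite. A subalgebra $\lf$ is \emph{coisotropic} if $\lf^\perp\subset\lf$, and \emph{Lagrangian} if $\lf^\perp=\lf$. If $\lf$ is coisotropic, invariance of $\eta$ makes $\lf^\perp$ an ideal of $\lf$. Then $\lf/\lf^\perp$ is a metric Lie algebra, with the same value of $\sigma$ as $\g$.

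\subsection{Local existence}
\label{sec:local}

Given a generalized parallelization, the stabilizer $\lf=\ker\pi|_p$ of a point $p$ is a coisotropic subalgebra with
\begin{equation}\label{quot}
  \lf/\lf^\perp\simeq\gym .
\end{equation}
For the converse we use the following result~\cite{LBM}. If a metric Lie algebra $\g$ acts on $M$ with coisotropic stabilizers, then $M\times\g$ is a Courant algebroid. Its anchor is the action, and on constant sections its bracket and metric are those of $\g$. Taking $M$ to be the local coset space of $(\g,\lf)$, we see that a generalized parallelization with algebra $\g$ exists locally exactly when $\g$ has a coisotropic subalgebra obeying~\eqref{quot}. Explicit frames are given in~\cite{HS,HSS}.

For $n=0$, split the basis as $(\cE_a,\cE^a)$. The flux $R^{abc}=\eta([\cE^a,\cE^b],\cE^c)$ vanishes exactly when the $\cE^a$ span a subalgebra. As $O(d,d)$ is transitive on Lagrangian subspaces, $R$ can be rotated away if and only if $\g$ has a Lagrangian subalgebra.

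A dilaton with flux $\xi$ exists near $p$ if and only if
\begin{equation}\label{trace}
  \tr_{\lf}\ad x=\eta(\xi,x)\qquad\text{for all }x\in\lf .
\end{equation}
For $\xi=0$ and $n=0$ this is the unimodularity condition of~\cite{SV}, and the general case is similar. If $x\in\lf$, the field $v_x$ vanishes at $p$ and its linearization is $-\ad x$ on $\g/\lf$. Since $\tr_\g\ad x=0$, its divergence at $p$ is $\tr_\lf\ad x$ for any density. This shows that~\eqref{trace} is necessary.

Conversely, assume~\eqref{trace}, pick any positive density $\mu_0$, and set $\alpha(x)=\dv_{\mu_0}v_x-\eta(\xi,x)$. The stabilizers of nearby points are conjugate to $\lf$ and $\xi$ is invariant, so $\alpha(x)$ vanishes wherever $v_x$ does. Hence $\alpha(x)=i_{v_x}\theta$ for a one-form $\theta$. The identity $v_x\alpha(y)-v_y\alpha(x)=\alpha([x,y])$ gives $\dd\theta=0$. Writing $\theta=\dd\psi$ locally, the density $\mu=e^{-\psi}\mu_0$ solves~\eqref{dil}.

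\section{Coisotropic subalgebras and the residual algebra}
\label{sec:res}

In this section we decide when~\eqref{quot} has a solution. We first define the residual algebra. We then realize it as a quotient $\lf/\lf^\perp$, and finally show that it is unchanged on passing to any such quotient. The outcome is a Lie algebra version of the Witt decomposition of a quadratic form, in the spirit of the Witt equivalence of braided categories~\cite{DMNO}.

\subsection{Levels and Satake diagrams}

Let $\s=\bigoplus_i\s_i$ be the sum of the simple ideals of $\g$. An isotropic ideal $\mf i$ is abelian, because $\eta([\mf i,\mf i],\g)=\eta(\mf i,[\mf i,\g])=0$. Hence $\s\cap\s^\perp=0$, and there is an orthogonal decomposition into ideals
\begin{equation}\label{split}
  \g=\s\oplus\g' ,
\end{equation}
where $\g'$ has no simple ideals. Note that $\s$ is in general smaller than a Levi subalgebra.

The $\s_i$ are mutually orthogonal, and the metric on each is fixed by a \emph{level} $k_i\ne0$. If the complexification of $\s_i$ is simple, with dual Coxeter number $h_i^\vee$, we write
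\begin{equation}\label{level}
  \eta|_{\s_i}=-\frac{k_i}{2h_i^\vee}\,\kappa_i ,\qquad k_i\in\bbR ,
\end{equation}
where $\kappa_i$ is the Killing form. A compact algebra at positive level is then positive definite. If $\s_i$ is a complex simple algebra regarded as real, we write $\eta|_{\s_i}=-\re(k_i\kappa_i^{\bbC})/h_i^\vee$, with $k_i\in\bbC$ and $\kappa_i^\bbC$ the complex Killing form. Levels will be shown as subscripts.

Choose a Cartan decomposition of $\s$ and a maximal abelian subspace $\mf a$ of its non-compact part. Grouping the negative, zero and positive weights of $\mf a$ gives
\begin{equation}\label{roots}
  \s=\mf n_-\oplus\s_0\oplus\mf n_+ .
\end{equation}
The centralizer $\s_0$ of $\mf a$ is a compact Lie algebra, unique up to conjugation. Its semisimple part $[\s_0,\s_0]$ is the \emph{anisotropic kernel}, whose Dynkin diagram consists of the black nodes of the Satake diagram~\cite{Araki}. We give it the metric induced by $\eta$. The contribution of each simple ideal is listed in Table~\ref{tab}. A factor has level $k$ if it contains a long root of $\s_i$, and level $2k$ otherwise.

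\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
simple ideal at level $k$ & anisotropic kernel\\
\hline
compact & the ideal itself\\
split, complex, $\mf e_{6(2)}$ & $0$\\
$\su(p,q)$ & $\su(p-q)_k$\\
$\su^*(2p)$ & $p$ copies of $\su(2)_k$\\
$\so(p,q)$, $p+q\ge5$ & $\so(p-q)_k$\\
$\so^*(2p)$ & $\lfloor p/2\rfloor$ copies of $\su(2)_k$\\
$\mf{sp}(p,q)$ & $\mf{sp}(p-q)_k$ and $q$ copies of $\su(2)_{2k}$\\
$\mf f_{4(-20)}$ & $\so(7)_k$\\
$\mf e_{6(-14)}$ & $\su(4)_k$\\
$\mf e_{7(-5)}$ & $3$ copies of $\su(2)_k$\\
$\mf e_{6(-26)}$, $\mf e_{7(-25)}$, $\mf e_{8(-24)}$ & $\so(8)_k$\\
\hline
\end{tabular}
\caption{Anisotropic kernels, with $p\ge q$. Abelian entries are omitted, $\so(3)_k$ stands for $\su(2)_{2k}$, and $\so(4)_k$ for two copies of $\su(2)_k$.}
\label{tab}
\end{table}

The \emph{residual algebra} $\gres$ is obtained in three steps:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
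\item list the simple factors of $[\s_0,\s_0]$ with their levels;
\item delete pairs of factors of the same type and opposite levels, until no such pair is left;
\item add an abelian algebra with a definite metric, of the dimension and sign that make $\sigma(\gres)=\sigma(\g)$.
\end{enumerate}
An algebra with a definite metric is compact and equals its own residual algebra. If $\sigma(\g)=0$, then $\gres=0$ exactly when step (b) deletes everything.

\begin{theorem}\label{thm:witt}
Every metric Lie algebra $\g$ has a coisotropic subalgebra $\lf$ with $\lf/\lf^\perp\simeq\gres$. Moreover $(\lf/\lf^\perp)_{\rm res}\simeq\gres$ for every coisotropic subalgebra $\lf$.
\end{theorem}

The two statements are proved in the next two subsections.

\subsection{Construction of the subalgebra}
\label{sec:construct}

Consider first $\g'$, with orthogonal complements taken inside $\g'$. We need an isotropic ideal $\mf i$ such that
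\begin{equation}\label{ideal}
  \mf i\subset[\g',\g'],\qquad \mf i^\perp/\mf i\ \text{ is abelian.}
\end{equation}
A canonical isotropic ideal with abelian quotient was constructed by Kath and Olbrich~\cite{KO1}. Here is a short argument that also gives the inclusion.

A minimal ideal of a Lie algebra is either simple or abelian, so those of $\g'$ are abelian. Consequently,
\begin{equation}\label{obs}
  \text{an ideal of $\g'$ that is a completely reducible $\g'$-module is abelian.}
\end{equation}
Let $\mf r$ be the radical of $\g'$. The ideal $\mf r^\perp\simeq(\g'/\mf r)^*$ is completely reducible, so it lies in $\mf r$ and is isotropic. It also lies in $[\g',\g']$, which is the orthogonal complement of the centre. Now choose $\mf i$ maximal among the isotropic ideals with $\mf r^\perp\subset\mf i\subset[\g',\g']$. Then $\mf i^\perp\subset\mf r$, so $W=\mf i^\perp/\mf i$ is solvable.

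Suppose that $W$ is not abelian. Its centre is $[W,W]^\perp$. If this met $[W,W]$ trivially, $W$ would be their direct sum, and $[W,W]$ would be both perfect and solvable. So the intersection is non-zero. It is isotropic and preserved by all derivations of $W$, in particular by those coming from $\g'$. Its preimage is therefore a larger isotropic ideal inside $[\g',\g']$. This contradicts maximality and proves~\eqref{ideal}.

In $\s$, invariance of $\eta$ implies that a weight space of $\mf a$ pairs only with the opposite one. Hence the subalgebra
\begin{equation}\label{cdef}
  \cc=\s_0\oplus\mf n_+\oplus\mf i^\perp
  \qquad\text{has}\qquad
  \cc^\perp=\mf n_+\oplus\mf i
\end{equation}
and is coisotropic. Note that $\cc^\perp$ is nilpotent and contained in $[\g,\g]$. The quotient
\begin{equation}\label{mdef}
  \m(\g)=\cc/\cc^\perp=\s_0\oplus\mf i^\perp/\mf i
\end{equation}
is compact, and its semisimple part is the anisotropic kernel. We decompose it as
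\begin{equation}
  \m(\g)=\mf p\oplus\bar{\mf p}\oplus\mf u\oplus\z ,
\end{equation}
where $\mf p\oplus\bar{\mf p}$ collects the pairs deleted in step (b), $\mf u$ collects the remaining simple factors, and $\z$ is the centre.

Pick any maximal isotropic subspace $\z_0\subset\z$, and let $\z_0^\perp$ be its orthogonal complement in $\z$. Define
\begin{equation}\label{ldef}
  \lf=\text{preimage in $\cc$ of }\ \mathrm{diag}(\mf p)\oplus\mf u\oplus\z_0^\perp .
\end{equation}
This is a subalgebra, and $\lf^\perp$ is the preimage of $\mathrm{diag}(\mf p)\oplus\z_0$. Thus $\lf$ is coisotropic, with $\lf/\lf^\perp=\mf u\oplus\z_0^\perp/\z_0$. The last summand is abelian and definite, and $\sigma$ is preserved, so $\lf/\lf^\perp\simeq\gres$.

\subsection{Invariance of the residual algebra}
\label{sec:inv}

We use two facts about a Lagrangian subalgebra $\lambda$ of a metric Lie algebra.

\emph{Reduction.} If $\cc$ is any coisotropic subalgebra, the image of $\lambda\cap\cc$ in $\cc/\cc^\perp$ is a Lagrangian subalgebra. It is clearly a subalgebra, and
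\begin{equation}\label{red}
  (\lambda\cap\cc+\cc^\perp)^\perp=(\lambda+\cc^\perp)\cap\cc=\lambda\cap\cc+\cc^\perp .
\end{equation}
This is the usual linear reduction, applied to symplectic Lie algebras in~\cite{BC}. No transversality is needed.

\emph{Compact algebras.} A compact metric Lie algebra is an orthogonal sum $\m_+\oplus\m_-$ of a positive and a negative definite ideal. Being isotropic, $\lambda$ meets neither of them, so both projections $\lambda\to\m_\pm$ are injective homomorphisms. Since $\lambda$ has half the total dimension, both are bijective. Hence $\lambda$ is the graph of an isomorphism $\m_+\to\bar\m_-$. In particular, the simple ideals cancel in pairs of opposite level.

Now let $\lf\subset\g$ be any coisotropic subalgebra and put $\mf q=\lf/\lf^\perp$. The graph of the projection,
\begin{equation}
  \lambda=\{(x,[x]):x\in\lf\}\subset\g\oplus\bar{\mf q} ,
\end{equation}
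is an isotropic subalgebra of dimension $\tfrac12(\dim\g+\dim\mf q)$, so it is Lagrangian. Reduce it by the direct sum of the subalgebras~\eqref{cdef} built for $\g$ and for $\mf q$. The result is a Lagrangian subalgebra of the compact algebra $\m(\g)\oplus\overline{\m(\mf q)}$.

Fix a compact simple type, and let $N_\g(k)$ count the factors of that type and level $k$ in $\m(\g)$. The second fact gives $N_\g(k)+N_{\mf q}(-k)=N_\g(-k)+N_{\mf q}(k)$, that is,
\begin{equation}
  N_\g(k)-N_\g(-k)=N_{\mf q}(k)-N_{\mf q}(-k) .
\end{equation}
The same factors therefore survive step (b) for $\g$ and for $\mf q$. As $\sigma(\mf q)=\sigma(\g)$, we conclude that $\mf q_{\rm res}\simeq\gres$. This completes the proof of Theorem~\ref{thm:witt}.

The theorem also measures how far a gauging is from being geometric. Applying its first part to $\mf q$ gives $\dim\mf q\ge\dim\gres$. The largest possible dimension of a coset $\g/\lf$ with coisotropic stabilizer is therefore
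\begin{equation}
  \tfrac12(\dim\g-\dim\gres) ,
\end{equation}
and it is attained exactly when $\lf/\lf^\perp\simeq\gres$.

\section{Generalized charges and geometric orbits}
\label{sec:criterion}

We can now state the full criterion. Write $F^2(\g)=F_{ABC}F^{ABC}$, with indices raised by $\eta$.

\begin{theorem}\label{thm:main}
Let $\g$ be a metric Lie algebra of signature $(d,d+n)$, let $\xi\in\g$ be central, and let $\gym$ be a negative-definite metric Lie algebra of dimension $n$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A generalized parallelization with gauge algebra $\g$ and Yang--Mills algebra $\gym$ exists locally if and only if $\gres\simeq\gym$. For $n=0$, the $R$-flux can be removed by an $O(d,d)$ rotation if and only if the simple factors of the anisotropic kernel cancel in pairs of opposite level.
\item It can be chosen to carry a dilaton with flux $\xi$ if and only if, in addition,
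\begin{equation}\label{scalar}
  F^2(\g)-6\,\eta(\xi,\xi)=F^2(\gym) .
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) follows from Section~\ref{sec:local} and Theorem~\ref{thm:witt}, since $\gym$ is its own residual algebra. In particular, the lower-dimensional gauging determines the ten-dimensional Yang--Mills algebra, including its levels. We prove part (ii) next, and then give examples.

\subsection{The dilaton}

Let $\lf$ be any coisotropic subalgebra. Choose a basis $e^i$ of $\lf^\perp$ and complete it by $e_\alpha$ to a basis of $\lf$. Then choose mutually orthogonal null vectors $e_i$ with $\eta(e^i,e_j)=\delta^i_j$ and $\eta(e_i,e_\alpha)=0$. Define
\begin{equation}
  u_\lf=\sum_i\,[e^i,e_i] .
\end{equation}
For $x\in\lf$, invariance of $\eta$ gives
\begin{equation}\label{utrace}
  \eta(u_\lf,x)=\sum_i\eta(e_i,[x,e^i])=\tr_{\lf^\perp}\ad x=\tr_\lf\ad x ,
\end{equation}
where the last step holds because $\ad x$ is skew on $\lf/\lf^\perp$. The dilaton condition~\eqref{trace} thus reads $\xi-u_\lf\in\lf^\perp$.

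Closure of $\lf$ means that $F^{ijk}$, $F^{ij}{}_\alpha$ and $F^i{}_{\alpha\beta}$ vanish. The terms that remain in $F^2$ are
\begin{equation}
  F^2(\g)=F^2(\lf/\lf^\perp)+6A+6C ,\qquad
  A=F^{ij}{}_kF_{ij}{}^k ,\quad C=F_i{}^j{}_\alpha F^i{}_j{}^\alpha .
\end{equation}
On the other hand, the Jacobi identity can be written as
\begin{equation}
  \eta([x,y],[z,w])+\eta([y,z],[x,w])+\eta([z,x],[y,w])=0 .
\end{equation}
Insert $(x,y,z,w)=(e^i,e_i,e^j,e_j)$ and sum over $i$ and $j$. The first term is $\eta(u_\lf,u_\lf)$. The second is
\begin{equation}
  F_i{}^j{}_kF^i{}_j{}^k+F_i{}^{jk}F^i{}_{jk}+F_i{}^j{}_\alpha F^i{}_j{}^\alpha=2A+C ,
\end{equation}
and the third is $-A$. Hence $A+C=-\eta(u_\lf,u_\lf)$. Since $\xi$ is orthogonal to $u_\lf\in[\g,\g]$, we obtain
\begin{equation}\label{identity}
  F^2(\g)-6\,\eta(\xi,\xi)=F^2(\lf/\lf^\perp)-6\,\eta(\xi-u_\lf,\xi-u_\lf) .
\end{equation}
For $\xi=0$ and a Borel subalgebra of a split simple algebra, this is the strange formula of Freudenthal and de Vries. If a dilaton exists, $\xi-u_\lf$ lies in $\lf^\perp$ and is null. This proves that~\eqref{scalar} is necessary.

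For the converse, assume $\gres\simeq\gym$ and~\eqref{scalar}, and consider the subalgebra $\cc$ of~\eqref{cdef}. The vector $\xi$ is orthogonal to $\cc^\perp\subset[\g,\g]$. So is $u_\cc$, by~\eqref{utrace}, because $\cc^\perp$ is nilpotent. Therefore $\xi-u_\cc$ belongs to $\cc$. Let $\zeta$ be its image in $\m(\g)$. By~\eqref{utrace} it is orthogonal to all commutators in $\m(\g)$, so $\zeta\in\z$.

The contributions of $\mf p$ and $\bar{\mf p}$ to $F^2$ cancel, so $F^2(\m(\g))=F^2(\mf u)=F^2(\gym)$. Comparing~\eqref{scalar} with~\eqref{identity} for $\cc$, we find
\begin{equation}
  \eta(\zeta,\zeta)=0 .
\end{equation}
We may therefore choose the maximal isotropic subspace $\z_0$ in~\eqref{ldef} to contain $\zeta$. The algebra $\lf/\cc^\perp$ is compact, so its adjoint action is traceless. For $x\in\lf$ we then have $\tr_\lf\ad x=\tr_{\cc^\perp}\ad x=\eta(u_\cc,x)$, and hence
\begin{equation}
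  \eta(\xi,x)-\tr_\lf\ad x=\eta(\zeta,[x])=0 .
\end{equation}
This is~\eqref{trace}, which completes the proof of Theorem~\ref{thm:main}.

Like $\gres$, the invariant $F^2$ sees only the simple ideals. Apply~\eqref{identity} with $\xi=0$ to $\mf i^\perp\subset\g'$. The quotient is abelian and $u_{\mf i^\perp}\in\mf i$ is null, so $F^2(\g')=0$. In general $F^2$ is minus the trace of the Killing form with respect to $\eta$, and the definition of the levels gives
\begin{equation}\label{levelsum}
  F^2(\g)=\sum_i2h_i^\vee\,\dim_\bbR\s_i\;\re\frac1{k_i} .
\end{equation}

\subsection{Examples}

We now take $n=0$ and $\xi=0$, and call a gauging geometric if it has a local background with a dilaton. By Theorem~\ref{thm:main}, this means that~\eqref{levelsum} vanishes and that the anisotropic kernel cancels. For instance, \emph{every gauging without a simple ideal is geometric}. This covers all solvable gaugings and all indecomposable gaugings that are not simple.

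\subsubsection*{Low dimensions}

Let $d\le6$ and $F^2=0$. The simple algebras of dimension at most $12$ with a non-zero anisotropic kernel are $\su(2)$, $\su(3)$, $\so(5)$ and $\so(4,1)$. The second and third are definite and too large to fit in signature $(6,6)$. The last leaves no room for another simple ideal, so it cannot have $F^2=0$. We conclude that \emph{for $d\le6$ a gauging is geometric if and only if $F^2=0$ and its $\su(2)$ ideals come in pairs of opposite level.}

Suppose next that $d\le5$, that $F^2=0$, and that an ideal $\su(2)_k$ is unpaired. Reversing $\eta$ if necessary, take $k>0$. At positive level, $\su(2)$ has signature $(3,0)$ and $\slr$ has signature $(1,2)$. The two entries are exchanged at negative level, and both algebras contribute $12/k$ to $F^2$.

The other simple ideals must fit in signature $(2,5)$. This excludes $\mf{sl}(2,\bbC)$, which has signature $(3,3)$, so there are one or two of them and they are three-dimensional. If there is one, it must be $\slr_{-k}$. If there are two, the signature allows either $\su(2)$ at negative level together with $\slr$, or two copies of $\slr$ at positive level. The latter option has $F^2>0$.

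In both surviving cases $d=5$, and $\g'$ is definite and hence abelian. We obtain
\begin{align}
  &\su(2)_k\oplus\slr_{-k}\oplus\bbR^{0,4}, && k>0, \label{fam1}\\
  &\su(2)_{k_1}\oplus\su(2)_{-k_2}\oplus\slr_{k_3}\oplus\bbR, &&
  k_1,k_2>0,\quad \frac1{k_1}-\frac1{k_2}+\frac1{k_3}=0, \label{fam2}
\end{align}
where the sign of the metric on the last $\bbR$ is fixed by $\sigma=0$. In~\eqref{fam2} necessarily $k_1\neq k_2$, so both families have $\gres\ne0$.

Thus \emph{the constraint~\eqref{extra} is sufficient for $d\le4$}. For $d=5$, up to the sign of $\eta$, the families~\eqref{fam1} and~\eqref{fam2} are all the gaugings that satisfy it and are not geometric. Their $R$-flux is non-zero in every $O(5,5)$ frame.

\subsubsection*{Polynomial constraints}

One might hope to supplement~\eqref{extra} with further equations of higher degree. For $d\ge5$ this is impossible. Compare
\begin{equation}
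  \su(2)_k\oplus\su(2)_{-k}\oplus\bbR^{d-3,d-3}
  \qquad\text{and}\qquad
  \su(2)_k\oplus\slr_{-k}\oplus\bbR^{d-5,d-1} ,
\end{equation}
with $k>0$. The first is geometric and the second is not. Their complexifications are isomorphic, so their fluxes lie on the same orbit of $O(2d,\bbC)$. Since $O(d,d)$ is Zariski dense in $O(2d,\bbC)$, a polynomial in $F_{ABC}$ that vanishes on the real orbit of the first also vanishes on the second. Hence \emph{the geometric fluxes form an algebraic set if and only if $d\le4$.}

\subsubsection*{Non-compact gaugings}

The criterion also produces backgrounds in cases where no two simple ideals are alike. For $d=6$, the algebra $\su(2,1)_k\oplus\slr_{k'}\oplus\bbR$ has trivial anisotropic kernel and $F^2=48/k+12/k'$. Its $R$-flux can always be removed, and it is geometric exactly when $k'=-k/4$.

For $d=8$, take
\begin{equation}
  \so(4,1)_k\oplus\su(2)_{-k'}\oplus\slr_{-k''},\qquad k,k',k''>0 .
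\end{equation}
By Table~\ref{tab}, the $R$-flux can be removed exactly when $k'=2k$. The compact ideal then cancels against the $\so(3)$ inside $\so(4,1)$. Since $F^2=60/k-12/k'-12/k''$, a dilaton requires in addition $k''=2k/9$.

\section{Global properties and compact backgrounds}
\label{sec:global}

So far the discussion has been local. We now take $n=0$ and ask what changes when $M$ is compact and both the frame and the dilaton are globally defined.

\begin{theorem}\label{thm:compact}
Let $M$ be a compact connected $d$-manifold with a generalized parallelization and a dilaton. Then $\xi=0$, and the simple ideals of $\g$ are compact and come in pairs of opposite level. The universal cover of $M$ is homotopy equivalent to $K/T$, where $K$ is a simply connected compact group with $\dim K\le d$ and $T\subset K$ is a torus, either of which may be trivial. Conversely, every such $K/T$ occurs.
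\end{theorem}

We first derive the restrictions on $\g$, then those on the topology, and end with the examples that prove the converse.

\subsection{Restrictions on the gauge algebra}

Integrating~\eqref{dil} over $M$ gives $\xi=0$. The fields $v_x$ are complete, so $M=G/L$, where $G$ is the simply connected group of $\g$ and $L$ is a closed subgroup with Lie algebra $\lf$. The action preserves the finite measure $\mu$.

We use the recurrence argument that underlies the Borel density theorem~\cite{Furstenberg}. Let $\ad x$ be nilpotent. Along the flow of $v_x$, the stabilizer $\lf_p$ of a point moves to $e^{-t\ad x}\lf_p$. Its Pl\"ucker coordinates are polynomial in $t$, so as $t\to\infty$ it converges in the Grassmannian, and the limit is invariant under $\ad x$. By Poincar\'e recurrence, almost every $p$ returns arbitrarily close to itself at arbitrarily late times. For such $p$ the limit is $\lf_p$. These points are dense, so by continuity $[x,\lf_p]\subset\lf_p$ for all $p$.

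Let $\g_1$ be the sum of the nilradical $\nil\g$ and the non-compact simple factors of a Levi subalgebra. Since $\g/\nil\g$ is reductive, $\g_1$ is an ideal and $\g/\g_1$ is compact. Moreover $\g_1$ is spanned by $\ad$-nilpotent elements, so
\begin{equation}\label{norm}
  [\g_1,\lf]\subset\lf .
\end{equation}

Suppose that a simple ideal $\s_i$ is non-compact, so that $\s_i\subset\g_1$. Then $[\s_i,\lf]$ lies in $\s_i\cap\lf$, which is an isotropic ideal of $\s_i$ and so vanishes. It follows that $\eta(\s_i,\lf)=\eta([\s_i,\s_i],\lf)=0$. This gives $\s_i\subset\lf^\perp=\lf$, a contradiction. Hence $\s$ is compact and $\g_1\subset\g'$.

We now have $\cc=\s\oplus\mf i^\perp$. By Section~\ref{sec:inv}, the image of $\lf\cap\cc$ in $\s\oplus\mf i^\perp/\mf i$ is the graph of an isomorphism. Its derived algebra $\lf_\s$ is the graph of an isomorphism $\s_+\to\bar\s_-$ between the positive and negative parts of $\s$. In particular the simple ideals are paired.

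Since $\mf i^\perp$ is solvable, a sufficiently high derived algebra of $\lf\cap\cc$ lies in $\s$. It still maps onto the perfect algebra $\lf_\s$, and so equals it. Thus $\lf_\s\subset\lf$. Taking orthogonal complements gives $\lf\subset\lf_\s\oplus\g'$, and therefore
\begin{equation}\label{lsplit}
  \lf=\lf_\s\oplus\lf' ,
\end{equation}
with $\lf'$ Lagrangian in $\g'$.

\subsection{Restrictions on the topology}

Let $S_+$ and $G'$ be the simply connected groups of $\s_+$ and $\g'$, and let $L'\subset G'$ be the connected subgroup with algebra $\lf'$. It is closed because $L$ is. By~\eqref{lsplit}, the universal cover of $M$ is
\begin{equation}
  \widetilde M=S_+\times G'/L' .
\end{equation}

Let $\mf j$ be the orthogonal complement of $\g_1$ in $\g'$. From~\eqref{norm} we have $\eta([\lf',\lf'],\g_1)=\eta(\lf',[\lf',\g_1])=0$, that is,
\begin{equation}
  [\lf',\lf']\subset\mf j .
\end{equation}
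The ideal $\mf j\simeq(\g'/\g_1)^*$ is the coadjoint module of a compact algebra, so it is completely reducible. By~\eqref{obs} it is abelian, and hence $\mf j\subset\nil\g\subset\g_1$. It follows that $\lf'$ and $\mf b=\lf'+\mf j$ are solvable.

A maximal compact subgroup $T$ of $L'$ is therefore a torus. Choose a maximal compact subgroup $K'$ of $G'$ containing it. The inclusions $T\subset L'$ and $K'\subset G'$ are homotopy equivalences. Thus $K'$ is simply connected, and in particular semisimple. Comparing the long exact homotopy sequences shows that $K'/T\to G'/L'$ is a homotopy equivalence. So $\widetilde M$ has the homotopy type of $K/T$, with $K=S_+\times K'$.

It remains to bound $\dim K$. Let $\mf k'$ be the Lie algebra of $K'$. Clearly
\begin{equation}\label{b1}
  \dim\g'/\mf b\ \ge\ \dim\mf k'-\dim(\mf k'\cap\mf b) .
\end{equation}
Next, $\mf j\cap\lf'$ is the orthogonal complement of $\g_1+\lf'=\g_1+\mf b$ in $\g'$. This gives
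\begin{equation}
  \dim\mf b/\lf'=\dim\mf j-\dim(\mf j\cap\lf')=\dim(\g_1+\mf b)-\dim\g_1=\dim\mf b/(\mf b\cap\g_1) .
\end{equation}
By~\eqref{norm}, $\mf b\cap\g_1$ is a solvable ideal of $\g_1$, so it lies in $\nil\g$. The semisimple algebra $\mf k'$ meets $\nil\g$ trivially. Hence $\mf k'\cap\mf b$ injects into $\mf b/(\mf b\cap\g_1)$, and
\begin{equation}\label{b2}
  \dim\mf b/\lf'\ \ge\ \dim(\mf k'\cap\mf b) .
\end{equation}
Adding~\eqref{b1} and~\eqref{b2} gives $\dim G'/L'\ge\dim K'$, so $d\ge\dim K$.

\subsection{Compact cosets}

For the converse, let $K$ and $T$ be as in Theorem~\ref{thm:compact}, with Lie algebras $\mf k$ and $\mf t$. Take $G=K\ltimes\mf k^*$, with the natural pairing as the metric on $\g=\mf k\ltimes\mf k^*$. An invariant inner product splits $\mf k^*=\mf t^*\oplus\mf t^0$, where $\mf t^0$ is the annihilator of $\mf t$ and $T$ acts trivially on $\mf t^*$. For a lattice $\Lambda\subset\mf t^*$, set
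\begin{equation}
  L=T\ltimes(\Lambda\oplus\mf t^0) .
\end{equation}
This is a closed subgroup, and its Lie algebra $\mf t\ltimes\mf t^0$ is Lagrangian. It acts on $\g/\lf$ with unit determinant, since $T$ is compact and connected and $\mf k^*$ acts unipotently. The compact space
\begin{equation}\label{KT}
  G/L=K/T\times\mf t^*/\Lambda
\end{equation}
therefore carries an invariant density, as well as the global frame of Section~\ref{sec:local}. Its dimension is $\dim K$, and we reach any larger $d$ by multiplying by a flat torus. This completes the proof of Theorem~\ref{thm:compact}.

For $K=SU(2)$ and $T=U(1)$, the space~\eqref{KT} is the $ISO(3)$ background $S^2\times\bbR$ of the type constructed in~\cite{HoSa}, with the line closed into a circle. Whenever $T$ is non-trivial we have $\pi_2(K/T)\ne0$, so these backgrounds are not covered by any Lie group. The theorem says that, up to homotopy of the universal cover, they are the only compact cosets beyond group manifolds.

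For $d\le7$ the group $K$ can only be trivial, $SU(2)$ or $SU(2)\times SU(2)$. In any dimension, $\pi_3(K/T)=\pi_3(K)$ is non-zero unless $K$ is trivial. No product of a sphere $S^m$, $m\ge4$, with a torus is therefore a background of this kind. Likewise the non-compact examples of Section~\ref{sec:criterion}, although locally geometric, have no compact realization.

Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:compact} does not decide existence for each individual gauging. That question involves the existence of lattices, already for nilpotent twisted tori, and we do not address it here.

\end{document}
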